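# A trace formula for each eigenvector support of a tensor, with applications to hypergraph spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We split the trace formula of Shao, Qi and Hu into one formula for each set $S$ of indices. After a general perturbation of the diagonal, the formula for $S$ gives the power sums of the eigenvalues whose eigenvectors have support $S$. The splitting holds for every complex tensor and cannot be refined: it yields the irreducible factorization of the characteristic polynomial, regarded as a polynomial in the diagonal entries. We express its coefficients by mixed volumes and fractional matchings. As applications, we give closed formulas for the multiplicities in the spectrum of a power hypergraph, and for the nullity of any uniform hypergraph with general edge weights. We also prove that only finitely many symmetric tensors of a given dimension and order $m\ge3$ have the same traces, as conjectured by Galuppi, Gesmundo, Turatti and Venturello.

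## 1. Introduction

Let $\mathbb T=(t_{i_1\cdots i_m})$ be a complex tensor of order $m\ge2$ and dimension $n$. Put $V=[n]$, $r=m-1$ and
$$g_i(x)=\sum_{i_2,\dots,i_m\in V}t_{ii_2\cdots i_m}x_{i_2}\cdots x_{i_m}.$$
A vector $x\ne0$ with $g_i(x)=\lambda x_i^r$ for all $i$ is an eigenvector with eigenvalue $\lambda$ [17]. We count eigenvectors up to scalars. The characteristic polynomial $\phi_{\mathbb T}(\lambda)$ is the resultant of the forms $\lambda x_i^r-g_i$. It is monic of degree $N=nr^{n-1}$. The trace $Tr_d(\mathbb T)$ of Morozov and Shakirov [16] equals the sum of the $d$-th powers of its roots [11].

Let $\mathcal F_d$ consist of the sequences $F=((i_1,\alpha_1),\dots,(i_d,\alpha_d))$ with $i_1\le\dots\le i_d$ in $V$ and $\alpha_j\in V^r$. Let $V(F)$ be the set of indices occurring in $F$, and put $\pi_F(\mathbb T)=\prod_jt_{i_j\alpha_j}$. Draw an arc from $i_j$ to each entry of $\alpha_j$, for every $j$. In the resulting multi-digraph, $b(F)$ is the product of the factorials of the arc multiplicities, and $c(F)$ is the product of the factorials of the outdegrees. Let $\mathbf W(F)$ be the set of closed walks, with a marked start, that have exactly this multi-set of arcs.

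**Theorem 1.1** (Shao, Qi and Hu [18, Theorem 2.1]). *For $d\ge1$,*
$$Tr_d(\mathbb T)=r^{n-1}\sum_{F\in\mathcal F_d}\frac{b(F)}{c(F)}\pi_F(\mathbb T)|\mathbf W(F)|.\tag{1.1}$$

Clark and Cooper [3] evaluated $|\mathbf W(F)|$ by the BEST theorem and obtained a Harary–Sachs theorem for hypergraphs. Both formulas treat all $N$ eigenvalues together. Separating them, with their multiplicities, has been done one class at a time. Li, Su and Fallat [13] factored the characteristic polynomial of a hypertree over its subtrees. Chen, van Dam and Bu [2] used (1.1) to determine the spectrum of a power hypergraph, with multiplicities expressed through counts of parity-closed walks. Lin and Bu [14] treated vertex expansions of graphs in a similar way. For general tensors, Doğan, Tsigaridas and Zafeirakopoulos [7] proved lower bounds on multiplicities, and Zheng [20] determined the multiplicity of the spectral radius of a connected hypergraph.

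In this paper we separate the eigenvalues for all tensors. In §2 we show that replacing the factor $r^{n-1}$ in (1.1) by integers $a(V(F),S)\,r^{|V(F)|-1}$ gives the power sums of the eigenvalues belonging to the support $S$. We also show that no finer splitting exists. In §3 we give combinatorial formulas for the coefficients, and in §4 we apply the results to hypergraphs. In §5 we prove the conjecture of [9] on symmetric tensors with equal spectra.

Our factorization is related to that of the principal $A$-determinant by Gelfand, Kapranov and Zelevinsky [10, Chapter 10], which concerns a form with general coefficients. The results of §2 need neither symmetry nor general off-diagonal entries. Theorem 1.1 is used in their proof.

## 2. A trace formula for each support

In this section we prove the new formula (Theorem 2.1) and then determine the irreducible factors (Theorems 2.2 and 2.3). "General" means outside a proper Zariski closed set.

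For nonempty $S\subseteq V$, let $\mathbb T[S]$ be the principal subtensor on $S$. Let $g_i^S$ be $g_i$ with $x_j=0$ for all $j\notin S$. Call $S$ *closed* if $g_i^S=0$ for every $i\notin S$. Write $\mathbb T_\delta=\mathbb T+\operatorname{diag}(\delta)$ and
$$\Phi_{\mathbb T}(z)=\operatorname{Res}(z_1x_1^r-g_1,\dots,z_nx_n^r-g_n),$$
so that $\phi_{\mathbb T_\delta}(\lambda)=\Phi_{\mathbb T}(\lambda\mathbf 1-\delta)$.

**Definition 2.1.** For $\emptyset\ne U\subseteq S\subseteq V$, let $\Sigma(U,S)$ be the system
$$z_ix_i^r=g_i^S(x)\qquad(i\in S\setminus U)$$
in the unknowns $x_i$ $(i\in S\setminus U)$, with general values of the parameters $z_i$ and $x_j$ $(j\in U)$.

(1) $a(U,S)$ is the number of solutions with no zero coordinate.

(2) $\mu(U,S)$ is the multiplicity of the zero solution, and is $0$ if zero is not a solution.

We put $a(S,S)=\mu(S,S)=1$ and $\mu(S)=\mu(S,V)$.

These numbers do not depend on the diagonal of $\mathbb T$, and $\mu(S)>0$ exactly when $S$ is closed. The top-degree parts of $\Sigma(U,S)$ have resultant $\Phi_{\mathbb T[S\setminus U]}(z)\ne0$. Hence, by Bézout's theorem, the system has $r^{|S\setminus U|}$ solutions counted with multiplicity.

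We begin with two standard facts.

**Lemma 2.1.** *Let $Y\to B$ be a morphism of schemes of finite type over $\mathbb C$, where $B$ is smooth and irreducible and $\dim Y\le\dim B$. A general fibre is finite. Each of its points lies on a single component of $Y$, of dimension $\dim B$. The length of the fibre at that point is the multiplicity of $Y$ along that component.*

**Proof.** Let $\mathcal N$ be the nilradical. After shrinking $B$, we may assume that the components of $Y_{\rm red}$ are disjoint and finite étale over $B$, and that each $\mathcal N^j/\mathcal N^{j+1}$ is locally free on $Y_{\rm red}$. These sheaves are then flat over $B$, so both numbers equal the sum of their ranks. ∎

**Lemma 2.2.** *Suppose that the scheme $X_{\mathbb T}\subset\mathbb C\times\mathbb P^{n-1}$ of eigenpairs is finite. Then $\phi_{\mathbb T}(\lambda)=\prod_{p\in X_{\mathbb T}}(\lambda-\lambda_p)^{\ell(p)}$, where $\ell(p)$ is the length at $p$.*

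**Proof.** The equations have bidegree $(1,r)$ on $\mathbb P^1\times\mathbb P^{n-1}$ and no solution with $\lambda=\infty$. So $X_{\mathbb T'}$ is finite of length $N$ for all $\mathbb T'$ near $\mathbb T$. The resultant is irreducible, so a general $\mathbb T'$ has $N$ distinct eigenvalues. Each of them therefore belongs to one simple point of $X_{\mathbb T'}$. As $\mathbb T'\to\mathbb T$, exactly $\ell(p)$ of these points tend to $p$, by conservation of intersection multiplicity. ∎

Let $\mathcal E_S(\delta)$ be the set of eigenvectors of $\mathbb T_\delta[S]$ with no zero coordinate, and let $\lambda_x$ be the eigenvalue of $x$. The next lemma shows that the same numbers $\mu(S)$ occur in two different counts.

**Lemma 2.3.** (1) *For every nonempty $U\subseteq V$,*
$$\sum_{U\subseteq S\subseteq V}a(U,S)\mu(S)=r^{n-|U|}.\tag{2.1}$$
(2) *For general $\delta$, all sets $\mathcal E_S(\delta)$ are finite, and*
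$$\phi_{\mathbb T_\delta}(\lambda)=\prod_{S\ne\emptyset}\ \prod_{x\in\mathcal E_S(\delta)}(\lambda-\lambda_x)^{\mu(S)}.\tag{2.2}$$

**Proof.** Let $Y^U$ be the scheme defined by $z_ix_i^r=g_i(x)$ $(i\notin U)$, in the space of all $(x,z_{V\setminus U})$ with $x_j\ne0$ for $j\in U$. For $S\supseteq U$, let $Y_S^U$ be the set of its points at which $x$ has support $S$.

On the open set where $x_j\ne0$ for all $j\in S$, the equations with $i\in S\setminus U$ merely determine $z_i$. So this open part of $Y^U$ is isomorphic to $Y^S$, and $Y^U_S$ corresponds to
$$Y_S^S=\{(x_S,z_{V\setminus S}):\ x_S\in(\mathbb C^*)^S,\ g_i^S(x_S)=0\text{ for }i\notin S\}.$$
This set is irreducible of dimension $n$ if $S$ is closed, and has smaller dimension otherwise. Hence $\dim Y^U\le n$, and the $n$-dimensional components of $Y^U$ are the closures of the $Y_S^U$ with $S$ closed. Lemma 2.1, applied to the projection of $Y^S$ to $(x_S,z_{V\setminus S})$, shows that the multiplicity along such a component is $\mu(S)$.

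Now apply Lemma 2.1 to the projection of $Y^U$ to $(x_U,z_{V\setminus U})$. Every solution of $\Sigma(U,V)$ has closed support. For closed $S$ there are $a(U,S)$ solutions with support $S$, each of multiplicity $\mu(S)$. This proves (1).

For (2), let $X$ be the scheme of triples $(\delta,\lambda,[x])$ in which $(\lambda,[x])$ is an eigenpair of $\mathbb T_\delta$. Substitute $z=\lambda\mathbf1-\delta$. The part of the cone over $X$ where $x_j\neq0$ for all $j\in S$ is then isomorphic to $Y^S\times\mathbb C$. So $\dim X\le n$, and the $n$-dimensional components of $X$ correspond to the closed sets $S$, with multiplicities $\mu(S)$. Lemmas 2.1 and 2.2, applied to the projection to $\delta$, give (2.2) and the finiteness of $\mathcal E_V(\delta)$. Applying the latter to $\mathbb T[S]$ gives the finiteness of $\mathcal E_S(\delta)$. ∎

We can now prove the main formula.

**Theorem 2.1.** *Let $\mathbb T$ be any tensor. For each nonempty $S\subseteq V$ there is a monic polynomial $\psi_{\mathbb T,S}$, of degree $N_S=\sum_{v\in S}a(\{v\},S)$, with the following properties.*

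(1) *For every $d\ge1$, the sum of the $d$-th powers of its roots is*
$$Tr_d(\mathbb T;S)=\sum_{\substack{F\in\mathcal F_d\\ V(F)\subseteq S}}a(V(F),S)\,r^{|V(F)|-1}\,\frac{b(F)}{c(F)}\pi_F(\mathbb T)|\mathbf W(F)|.\tag{2.3}$$

(2) *We have*
$$\phi_{\mathbb T}=\prod_{S\text{ closed}}\psi_{\mathbb T,S}^{\,\mu(S)},\qquad Tr_d(\mathbb T)=\sum_{S\text{ closed}}\mu(S)\,Tr_d(\mathbb T;S).\tag{2.4}$$

(3) *The coefficients of $\psi_{\mathbb T_\delta,S}$ are polynomials in $\delta_S$. For general $\delta$,*
$$\psi_{\mathbb T_\delta,S}(\lambda)=\prod_{x\in\mathcal E_S(\delta)}(\lambda-\lambda_x).$$

**Proof.** Take $\delta$ general, and put $p_d(S)=\sum_{x\in\mathcal E_S(\delta)}\lambda_x^d$ for $d\ge0$. For $d\ge1$ let
$$\tau_d(U)=r^{|U|-1}\sum_{F\in\mathcal F_d,\ V(F)=U}\frac{b(F)}{c(F)}\pi_F(\mathbb T_\delta)|\mathbf W(F)|.$$
Let $\tau_0(U)=1$ if $|U|=1$, and $\tau_0(U)=0$ otherwise. For any nonempty $W\subseteq V$, apply (2.2), (1.1) and (2.1), in this order, to $\mathbb T_\delta[W]$. This gives
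$$\sum_{S\subseteq W}\mu(S,W)p_d(S)=\sum_{U\subseteq W}r^{|W\setminus U|}\tau_d(U)=\sum_{S\subseteq W}\mu(S,W)\sum_{U\subseteq S}a(U,S)\tau_d(U).$$
For $d=0$, the first equality is the degree formula $|W|r^{|W|-1}$. Since $\mu(W,W)=1$, induction on $|W|$ yields
$$p_d(S)=\sum_{U\subseteq S}a(U,S)\tau_d(U).$$
Thus $|\mathcal E_S(\delta)|=N_S$, and $p_d(S)$ is the right side of (2.3) for $\mathbb T_\delta$.

For arbitrary $\delta$, define $\psi_{\mathbb T_\delta,S}$ as the monic polynomial of degree $N_S$ whose first $N_S$ power sums are given by (2.3). Newton's identities show that its coefficients are polynomials in $\delta_S$, so (3) holds. Statements (1) and (2) for $\mathbb T_\delta$ are polynomial identities in $\delta$, and they hold for general $\delta$. Hence they hold at $\delta=0$. ∎

By (2.1), multiplying (2.3) by $\mu(S)$ and summing over $S$ returns (1.1).

To find the irreducible factors, let $D_S$ be the digraph on $S$ with an arc $i\to j$ whenever $j\ne i$ and $x_j$ occurs in $g_i^S$. Call $S$ *strong* if $D_S$ is strongly connected; singletons are strong. Define
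$$\Lambda_S:(\mathbb C^*)^S\to\mathbb C^S,\qquad \Lambda_S(x)_i=g_i^S(x)/x_i^r.$$

**Lemma 2.4.** *We have $a(U,S)>0$ if and only if every vertex of $D_S$ has a directed path to $U$.*

**Proof.** The inequality $a(U,S)>0$ means that the functions $x_j$ $(j\in U)$ and $\Lambda_S(x)_i$ $(i\in S\setminus U)$ are algebraically independent. Suppose the set $W$ of vertices with no path to $U$ is nonempty. The $|W|$ functions $\Lambda_S(x)_i$, $i\in W$, depend only on the ratios of the $x_j$, $j\in W$. So they are dependent.

Suppose now that $W=\emptyset$. Order monomials lexicographically, with the variables nearer to $U$ first. For $i\notin U$, the leading monomial $x^{\beta_i}$ of $g_i^S$ contains a variable strictly nearer to $U$ than $x_i$. It suffices to show that the leading exponents $\mathbf e_j$ $(j\in U)$ and $\beta_i-r\mathbf e_i$ $(i\notin U)$ are linearly independent.

Let $u\ne0$ be a real vector orthogonal to all of them. Choose $i$ with $|u_i|$ maximal and, subject to this, nearest to $U$. Then $i\notin U$. The equation $ru_i=\sum_j\beta_{ij}u_j$ forces $|u_j|=|u_i|$ for some nearer vertex $j$, a contradiction. ∎

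**Theorem 2.2.** *Let $\mathbb T$ be any tensor.*

(1) *If $C$ is strong, the closure of the image of $\Lambda_C$ is a hypersurface. Its irreducible equation $\Delta_C(z)$ involves every $z_i$, $i\in C$. With a suitable normalization,*
$$\psi_{\mathbb T_\delta,C}(\lambda)=\Delta_C(\lambda\mathbf1-\delta)^{s(C)},$$
*where $s(C)$ is the number of projective points above a general point of the image.*

(2) *If $D_S$ has exactly one terminal strong component $C$, then $\psi_{\mathbb T,S}=\psi_{\mathbb T,C}^{\,a(C,S)}$. Otherwise $\psi_{\mathbb T,S}=1$.*

(3) *The factorization of $\Phi_{\mathbb T}$ into distinct irreducible polynomials is*
$$\Phi_{\mathbb T}=\prod_{C\text{ strong}}\Delta_C^{\,s(C)M(C)},\qquad M(C)=\sum_Sa(C,S)\mu(S),$$
*where the sum runs over those $S$ for which $C$ is the only terminal strong component of $D_S$.*

**Proof.** By Lemma 2.4, $N_S>0$ if and only if some vertex of $D_S$ can be reached from all the others. This says that $D_S$ has only one terminal strong component.

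(1) Let $Z$ be the zero set of $\psi_{\mathbb T_\delta,C}(\lambda)$ in the space of pairs $(\lambda,\delta_C)$. The polynomial is monic of positive degree in $\lambda$, so every component of $Z$ dominates the $\delta_C$-space. By Theorem 2.1(3), over a dense open set of $\delta_C$ the set $Z$ agrees with the irreducible set $\{\lambda\mathbf1-\delta_C\in\operatorname{Im}\Lambda_C\}$. Hence $Z$ is the closure of this set.

It follows that the image has codimension one, and that $\psi_{\mathbb T_\delta,C}$ is a power of $\Delta_C(\lambda\mathbf1-\delta)$. The latter has simple roots for general $\delta$, so Theorem 2.1(3) identifies the exponent. Since $a(\{v\},C)>0$, the coordinates of $\Lambda_C$ other than the $v$-th are algebraically independent. So $\Delta_C$ involves $z_v$.

(2) For $i\in C$ we have $g_i^S=g_i^C$. So the members of $\mathcal E_S(\delta)$ are the extensions of members of $\mathcal E_C(\delta)$ by solutions of $\Sigma(C,S)$ with no zero coordinate, where $z_i=\lambda-\delta_i$. The triples $(\lambda,[x_C],\delta_{S\setminus C})$ for which the number of extensions is not $a(C,S)$ form a set of dimension less than $|S|$. A general $\delta_S$ gives rise to none of them. This proves (2) for general $\delta$, and hence for all $\delta$.

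(3) This follows from (1), (2) and (2.4). Different sets $C$ give polynomials in different sets of variables. ∎

**Remark 2.1.** By Gauss's lemma, every monic factor of $\phi_{\mathbb T_\delta}(\lambda)$ whose coefficients are rational functions of $\delta$ is a product of polynomials $\Delta_C(\lambda\mathbf 1-\delta)$. Its power sums are therefore nonnegative rational combinations of the sums (2.3). In this sense Theorem 2.1 cannot be refined. At a particular $\delta$, the factors may split further or share roots. For matrices, Theorem 2.2(3) is the factorization given by the Frobenius normal form.

For symmetric $\mathbb T$, write $g_i=\partial_if$ with $f$ a form of degree $m$, and let $f^S$ be its restriction to $S$. The digraphs $D_S$ are then symmetric, so "strong" means "connected".

**Theorem 2.3.** *If $\mathbb T$ is symmetric, then*
$$\Phi_{\mathbb T}=\prod_{S\text{ connected and closed}}\Delta_S^{\,s(S)\mu(S)}.$$
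*Here $s(S)$ is the number of vectors $\zeta$ of $m$-th roots of unity, modulo scalars, such that $f^S(\zeta x)=f^S(x)$, the product $\zeta x$ being coordinatewise.*

**Proof.** Only the value of $s(S)$ needs proof. Put $\Lambda=\Lambda_S$. Euler's identity gives $\sum_ix_i^m\Lambda_i=mf^S$. Differentiating, and using $x_i^r\Lambda_i=\partial_if^S$, we get $\sum_ix_i^m\,d\Lambda_i=0$.

So at a general point of the hypersurface, the normal direction is $(x_i^m)_i$ for every preimage $x$. All preimages of a general $\Lambda(x)$ therefore have the form $\zeta x$, up to scalars. There are finitely many $\zeta$, so only those with $\Lambda(\zeta x)\equiv\Lambda(x)$ occur. By Euler's identity this condition is equivalent to $f^S(\zeta x)\equiv f^S(x)$. ∎

Thus $s(S)$ is the stabilizing index of $\mathbb T[S]$ introduced in [8]. If $S$ is connected and closed, every eigenvalue of $\mathbb T[S]$ that has an eigenvector with no zero coordinate is an eigenvalue of $\mathbb T$ of multiplicity at least $s(S)\mu(S)$.

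## 3. Combinatorial formulas for the coefficients

In this section we give coefficients which depend only on the positions of the nonzero entries.

A *pattern* is a family of sets $A_1,\dots,A_n$ of exponent vectors of degree $r$, with $r\mathbf e_i\in A_i$. A tensor has this pattern if the monomials of each $g_i$ have exponents in $A_i$. For $i\in S\setminus U$, take the vectors of $A_i$ supported in $S$, project them to $\mathbb R^{S\setminus U}$, and let $P_i$ be their convex hull. Define
$$\bar a(U,S)=\operatorname{MV}(P_i:\ i\in S\setminus U),\qquad \bar a(S,S)=1,$$
where the mixed volume is normalized to be $1$ on copies of the unit simplex. Define $\bar\mu(S)$ by the triangular system (2.1), with $\bar a$ in place of $a$.

**Theorem 3.1.** *A general tensor with a given pattern has $a=\bar a$ and $\mu=\bar\mu$. For every tensor with that pattern, there are monic polynomials of degrees $\sum_{v\in S}\bar a(\{v\},S)$ that satisfy (2.3) and (2.4) with $\bar a,\bar\mu$ in place of $a,\mu$. In (2.4), $S$ then runs over the sets with $\bar\mu(S)>0$.*

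**Proof.** By Bernstein's theorem [1], the number of solutions with no zero coordinate of a general square system with given monomials is the mixed volume of its Newton polytopes. As $\mathbb T$ ranges over the pattern, $\Sigma(U,S)$ ranges over all systems with the projected monomials. So $a=\bar a$ for general $\mathbb T$, and then $\mu=\bar\mu$ by (2.1).

For arbitrary $\mathbb T$, define the polynomials by Newton's identities as before. The assertions are polynomial identities in the entries of $\mathbb T$, and they hold generally. ∎

Let $H$ be a $k$-uniform hypergraph on $V$ with edge weights $w_e$. Its adjacency tensor [5] is the symmetric tensor of order $m=k$ with $f=\sum_ew_ex^e$, where $x^e=\prod_{v\in e}x_v$. The unweighted case is $w_e=1$. The pattern of $H$ has $A_i$ consisting of $r\mathbf e_i$ and the incidence vectors of the sets $e\setminus\{i\}$, $e\ni i$. For nonzero weights, $S$ is closed exactly when no edge has precisely one vertex outside $S$.

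Let $\xi_v$ $(v\in V)$ be independent exponential random variables of mean $1$. For $W\subseteq V\setminus S$, put
$$\kappa_{S,W}=\max\Big\{\sum_e|e\cap S|\,t_e:\ t_e\ge0,\ \sum_{e\ni v}t_e\le\xi_v\ (v\in W)\Big\},$$
where $e$ runs over the edges with $e\subseteq S\cup W$ and $e\not\subseteq S$.

**Theorem 3.2.** *For general edge weights, $H$ has $a=\bar a$ and $\mu=\bar\mu$. If $S$ is closed, then*
$$\bar\mu(S)=\sum_{W\subseteq V\setminus S}(-1)^{n-|S|-|W|}\,k^{|W|}\ \mathbf E\exp(-\kappa_{S,W}).\tag{3.1}$$

**Proof.** If $S$ is not closed, then $\mu(S)=\bar\mu(S)=0$. Let $S\neq V$ be closed, and write $y=x_{V\setminus S}$. Then $\mu(S)$ is the Milnor number at $0$ of
$$h(y)=\frac1k\sum_{v\notin S}z_vy_v^k-\sum_{e\not\subseteq S}w_ex^{e\cap S}y^{e\setminus S}.$$
This polynomial contains a pure power of each variable and has general coefficients. So it is nondegenerate: its parts on the compact faces of its Newton polyhedron have no critical points with all coordinates nonzero. Kouchnirenko's theorem [12] then gives
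$$\mu(S)=\sum_{W\subseteq V\setminus S}(-1)^{n-|S|-|W|}\,|W|!\operatorname{vol}(\Gamma_W),$$
where $\Gamma_W$ is the region under the Newton diagram in $\mathbb R_{\ge0}^W$, and $\operatorname{vol}(\Gamma_\emptyset)=1$.

We have $\Gamma_W=\{u\ge0:\theta(u)\le1\}$, where
$$\theta(u)=\max\Big\{\sum_\beta t_\beta:\ t_\beta\ge0,\ \sum_\beta t_\beta\beta\le u\Big\}$$
and $\beta$ runs over the exponents of $h$ supported in $W$. By homogeneity, $|W|!\operatorname{vol}(\Gamma_W)=\int e^{-\theta(u)}du$. The pure powers use up whatever capacity the edges leave, so $\theta(k\xi)=\sum_{v\in W}\xi_v+\kappa_{S,W}$. Substituting $u=k\xi$ shows that $\mu(S)$ equals the right side of (3.1).

It remains to prove $\mu(S)=\bar\mu(S)$. We use Bernstein's curve argument; see [15] for its local form. Let $q_v$ be a general polynomial with the same monomials as $\partial_vh$. For small $\varepsilon\ne0$, the system $\partial_vh+\varepsilon q_v=0$ has multiplicity $\bar\mu(S)$ at $0$. If this differs from $\mu(S)$, there is an analytic curve of solutions $(\varepsilon(t),y(t))\to(0,0)$ with $y(t)\not\equiv0$.

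Let $I$ be the support of $y(t)$, and write $y_v(t)=\eta_vt^{\omega_v}+\cdots$ for $v\in I$. Let $h_\omega$ be the part of $h|_I$ of least $\omega$-weight, say $\gamma$. The coefficient of $t^\gamma$ in $y_v(\partial_vh+\varepsilon q_v)$ is $\eta_v\partial_vh_\omega(\eta)$. So $\eta$ is a critical point of $h_\omega$, contrary to nondegeneracy.

The same argument applies to every induced subhypergraph. The relations (2.1) for these determine $a$ from $\mu$, so $a=\bar a$. ∎

**Remark 3.1.** For special weights, Theorem 2.1 can be strictly finer than Theorem 3.1. Take the unweighted complete $3$-partite $3$-graph with parts of size two, and let $S$ be one vertex. The Hessian of $h$ at $0$ has corank $3$, so $\mu(S)\ge8$. For general weights the corank is $1$ and $\bar\mu(S)=2$.

## 4. Some applications to the spectra of hypergraphs

In this section we compute the factors for power hypergraphs, and then study the zero eigenvalue of an arbitrary uniform hypergraph.

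For a graph $G$ and $k\ge3$, the power hypergraph $G^{(k)}$ is obtained by adding $k-2$ new *core* vertices to each edge. Let $n$ be its number of vertices, and put
$$p=\frac{2k^{k-3}}{(k-1)^{k-2}},\qquad q=\frac{k}{2(k-1)}.$$
Both numbers lie in $(0,1]$. Let $K$ be a connected subgraph of $G$ with $v(K)$ vertices and $e(K)$ edges, and let $S_K$ be the vertex set of $K^{(k)}$. Let $\chi(K)$ count the edges of $G$ that are not in $K$ but have both ends in $V(K)$. For $u\in V(G)\setminus V(K)$, let $d_K(u)$ count the neighbours of $u$ in $V(K)$.

The eigenvalues of $G^{(k)}$ are known to come from signed subgraphs of $G$; see [2]. The next theorem gives the exponents in closed form, with the convention $0^0=1$.

**Theorem 4.1.** *We have*
$$\phi_{G^{(k)}}(\lambda)=\lambda^{n(k-1)^{n-1}}\prod_K\prod_\sigma\det\big(I-\lambda^{-k/2}A(K_\sigma)\big)^{m_K}.$$
*Here $K$ runs over the connected subgraphs of $G$ with at least one edge, $\sigma$ runs over the switching classes of signings of $K$, $A(K_\sigma)$ is the signed adjacency matrix, and*
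$$m_K=k^{v(K)+(k-3)e(K)-1}(k-1)^{n-|S_K|}(1-p)^{\chi(K)}\prod_{u\in V(G)\setminus V(K)}\big(1-q+q(1-p)^{d_K(u)}\big).$$

**Proof.** The connected sets are the $S_K$ and the single core vertices. Singletons contribute only powers of $\lambda$. By Theorem 2.3, $s(S_K)=k^{v(K)+(k-3)e(K)-1}$, since each edge imposes an independent condition on $\zeta$.

*Step 1: the numbers $a$.* Let $K'\subseteq K$ be connected, where $K'$ may be a single vertex. Call the vertices and edges of $K$ outside $K'$ *new*, and let $v_0$ and $e_0$ be their numbers. For a new edge $e=uv$, let $y_e$ be the product of all $k$ variables on its hyperedge. Let $Z_e$ be the product of the $z_c$ over its core vertices, and fix $\omega_e=Z_e^{-1/2}$.

The core equations are $z_cx_c^k=y_e$. They force $y_e^2=(x_ux_v)^k/Z_e$. Given $x_u,x_v\neq0$ and such a $y_e$, they have $k^{k-3}$ solutions.

Choose square roots $Y_u$ of $x_u^k$, fixed once and for all on $V(K')$. Then $y_e=\sigma_e\omega_eY_uY_v$ with $\sigma_e=\pm1$, and the equation at a new vertex $u$ becomes
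$$z_uY_u=\sum_{uv\in E(K)}\sigma_{uv}\omega_{uv}Y_v.\tag{4.1}$$
For each $\sigma$, this linear system has a unique solution. Its coordinates are nonzero for general parameters. Indeed, they are positive when the $\sigma_e\omega_e$ and the fixed $Y_v$ are positive and the $z_u$ are large, because $K$ is connected.

Each new $Y_u$ gives $k$ values of $x_u$, and each solution arises from $2^{v_0}$ choices of square roots. Hence
$$a(S_{K'},S_K)=(2k^{k-3})^{e_0}(k/2)^{v_0}=r^{|S_K|-|S_{K'}|}p^{e_0}q^{v_0}.\tag{4.2}$$

*Step 2: the numbers $\mu$.* By Lemma 2.4 and (4.2), equation (2.1) for $U=S_{K'}$ reads
$$\sum_{K\supseteq K'}\mu(S_K)\,r^{|S_K|-n}p^{e(K)}q^{v(K)}=p^{e(K')}q^{v(K')}.$$
Keep each vertex of $G$ with probability $q$ and each edge with probability $p$, independently. Then discard the edges that have lost an end. The right side is the probability that $K'$ survives, that is, that it lies in a component.

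The system is triangular, so the summand for $K$ is the probability that $K$ is a component. This probability is
$$p^{e(K)}q^{v(K)}(1-p)^{\chi(K)}\prod_{u\in V(G)\setminus V(K)}\big(1-q+q(1-p)^{d_K(u)}\big).$$
Thus $s(S_K)\mu(S_K)=m_K$.

*Step 3: the polynomials $\Delta$.* Let $P=\prod_\sigma\det(\operatorname{diag}(z_u)-B_\sigma)$, where $B_\sigma$ has entries $\sigma_e\omega_e$ on the edges of $K$. Changing the sign of one $\omega_e$ permutes the factors. So $P$ lies in the ring $\mathbb C[z_u,z_c^{\pm1}]$. By the calculation leading to (4.1), $P$ vanishes on the image of $\Lambda_{S_K}$. Hence $\Delta_{S_K}$ divides $P$ in this ring.

For $u\in V(K)$, the degree of $\Delta_{S_K}$ in $z_u$ is $a(\{u\},S_K)/s(S_K)=2^{e(K)-v(K)+1}$. This is the number of switching classes, which is the degree of $P$ in $z_u$. So the quotient involves no $z_u$. It then divides the coefficient $1$ of the top monomial of $P$ in the $z_u$, and so it is a unit.

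Finally put $z=\lambda\mathbf1$ in Theorem 2.3. The remaining power of $\lambda$ is fixed by the degree. ∎

**Example 4.1.** Let $G$ be a triangle and $k=3$, so that $p=1$ and $q=3/4$. Then $m_K$ is $9$ for the triangle, $0$ for a path with two edges, and $6$ for an edge. Hence $\phi=\lambda^{57}(\lambda^3-1)^{36}(\lambda^3-4)^9$. When $G$ is a tree, the $m_K$ agree with the exponents found in [13].

Clark and Cooper [4] asked about the multiplicity of the eigenvalue zero of a hypergraph. We determine it for general weights. For the unweighted hypergraph, this gives only a lower bound. With $\xi$ as in §3, let $\nu(S,\xi)$ be the maximum of $\sum_et_e$ over all $t_e\ge0$, indexed by the edges inside $S$, such that $\sum_{e\ni v}t_e\le\xi_v$ for all $v$.

**Theorem 4.2.** *For any edge weights, the number of nonzero eigenvalues of a $k$-uniform hypergraph $H$, counted with multiplicity, is at most*
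$$\sum_{S\subseteq V}(-1)^{n-|S|}k^{|S|}\,\mathbf E\,\nu(S,\xi).$$
*Equality holds for general weights.*

**Proof.** By semicontinuity it suffices to treat general weights. For a form $h=\sum c_\beta x^\beta$ of degree $k$, let $E(h)=\operatorname{Res}(x_1\partial_1h,\dots,x_n\partial_nh)$. Its Newton polytope is the secondary polytope of the lattice points of the simplex $\Pi=\{u\ge0:\sum u_i=k\}$ [10, Chapter 10, Theorem 1.4].

Explicitly, give $c_\beta$ a real weight $\omega_\beta$. The least weight of a monomial of $E$ is then $n\int_\Pi\check\omega$. Here $\check\omega$ is the largest convex function with $\check\omega(\beta)\le\omega_\beta$, and $\Pi$ has total volume $k^{n-1}$. Moreover, $\sum_\beta j_\beta\beta$ is the same for all monomials $\prod c_\beta^{j_\beta}$ of $E$.

Take $\omega=1$ on the pure powers, $\omega=0$ on the edges, and $\omega$ very large elsewhere. Then $\check\omega(u)=1-\nu(V,u)$, and the monomials of least weight involve only pure powers and edges. Now put $h=\frac\lambda k\sum x_i^k-\sum w_ex^e$. No monomials of $E$ cancel, because the exponents of the $w_e$ determine those of the pure powers. So $E(h)$ has degree $nk^{n-1}$ in $\lambda$, and its number of nonzero roots is
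$$n\int_\Pi\nu(V,u)\,du=k^n\,\mathbf E\,\nu(V,\xi).$$
The equality holds because $\xi/\sum\xi_v$ is uniform on the unit simplex and independent of $\sum\xi_v$, which has mean $n$.

By multiplicativity of the resultant, $E(h)=\pm\prod_{S\ne\emptyset}\phi_{H[S]}(\lambda)$. The same argument applies to every induced subhypergraph, and Möbius inversion finishes the proof. ∎

## 5. Symmetric tensors with equal traces

Finally we ask how far the traces determine a symmetric tensor. Galuppi, Gesmundo, Turatti and Venturello [9] conjectured that for $m\ge3$ only finitely many symmetric tensors share a characteristic polynomial. They reduced this to the case $\phi_{\mathbb T}=\lambda^N$, and proved it for $n=2$ and for $n=m=3$. We prove it for all $n$ and $m\ge3$. This section does not depend on §§2–4.

We need two results from Hodge theory.

(H1) In a smooth projective family over a smooth connected complex variety, the monodromy-invariant part of the cohomology is a constant Hodge structure [6, Corollaire 4.1.2].

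(H2) Let $f$ be a nonsingular form of degree $m$ in $n'$ variables, with Jacobian ring $R$. The primitive part of $H^{n'-1-j,\,j-1}$ of its zero set is $R_{jm-n'}$. The derivative of the Hodge filtration in the direction of a form $P$ is, up to a nonzero constant, multiplication by $P$ from $R_{jm-n'}$ to $R_{(j+1)m-n'}$ [19, Chapter 6].

**Theorem 5.1.** *Let $m\ge3$. A complex symmetric tensor of order $m$ with $Tr_d(\mathbb T)=0$ for $1\le d\le N$ is zero. Consequently, only finitely many symmetric tensors of order $m$ and dimension $n$ have a given characteristic polynomial.*

**Proof.** Put $Q=\sum x_i^m$, $P=\sum x_ig_i$ and $f_t=Q-tP$. The hypothesis gives $\phi_{\mathbb T}=\lambda^N$, so $f_t$ is nonsingular for every $t\in\mathbb C$.

*Step 1: $f_t(x)=Q(h(t)x)$ for a polynomial matrix $h$ of determinant $1$.* Add $m$-th powers of new variables to $f_t$, so that there are $n'=jm$ variables with $j\ge2$. The base $\mathbb C$ is simply connected, so by (H1) the Hodge filtration is constant. By (H2), multiplication by $P$ kills $1\in R_0$. Setting the new variables to zero, we obtain
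$$P=\sum_i(B(t)x)_i\,\partial_if_t$$
for some matrix $B(t)$. The partial derivatives form a regular sequence of degree $r\ge2$, so they have no linear syzygies. Hence $B(t)$ is unique and depends holomorphically on $t$.

Solve $L'=B(t)L$ with $L(0)=I$. Then $\frac d{dt}f_t(L(t)x)=0$. So the entire matrix $h=L^{-1}$ satisfies $f_t=Q\circ h(t)$ and $h(0)=I$. The stabilizer of $Q$ in $GL_n$ is finite, so the entries of $h$ are algebraic functions of $t$. Being entire, they are polynomials. As $\det h$ has no zeros, it equals $1$.

*Step 2: a bound on the degree of $h$.* The Smith normal form over $\mathbb C[[1/t]]$ gives
$$h=u_1\operatorname{diag}(t^{w_1},\dots,t^{w_n})\,u_2,\qquad u_1,u_2\in GL_n(\mathbb C[[1/t]]).$$
Here $w_1\ge\dots\ge w_n$ are integers, $\sum w_i=0$, and $w_1=\deg h$. The coefficients of $f_t\circ u_2^{-1}$ have poles of order at most one at $t=\infty$. So every monomial $x^\beta$ of the nonsingular form $Q_0=Q\circ u_1(\infty)$ has $\langle w,\beta\rangle\le1$.

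We now use the usual Hilbert–Mumford estimate. On the subspace $x_{i+1}=\dots=x_n=0$, the partial derivatives of $Q_0$ have no common nontrivial zero. So at least $i$ of them are nonzero there, and one of these has index $l\le n+1-i$. Thus $Q_0$ contains $x_l$ times a monomial of degree $r$ in $x_1,\dots,x_i$. It follows that
$$rw_i+w_{n+1-i}\le1\qquad(1\le i\le n).$$
Adding the inequalities for $i$ and $n+1-i$ gives $w_i+w_{n+1-i}\le2/m<1$. These integers have sum zero, so they all vanish. In particular $w_n=-w_1$, and $(m-2)w_1\le1$.

*Step 3: conclusion.* If $m\ge4$, then $h$ is constant, so $P=0$. If $m=3$, then $h=I+tJ$ for a matrix $J$. The coefficient of $t^2$ in $Q(x+tJx)=f_t$ gives $\sum_ix_i(Jx)_i^2=0$. The coefficients of $x_i^3$ give $J_{ii}=0$, and those of $x_ix_l^2$ then give $J_{il}=0$. Again $P=0$, and so $\mathbb T=0$.

Thus the homogeneous polynomials $Tr_1,\dots,Tr_N$ have no common nonzero zero on the space of symmetric tensors. The coordinate ring of this space is therefore a finite module over the algebra they generate. So every fibre of $(Tr_1,\dots,Tr_N)$ is finite. ∎

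The hypothesis $m\ge3$ is necessary, since there are nonzero nilpotent complex symmetric matrices.

## References

[1] D. N. Bernstein, The number of roots of a system of equations, Funct. Anal. Appl. 9 (1975) 183–185.

[2] L. Chen, E. R. van Dam, C. Bu, Spectra of power hypergraphs and signed graphs via parity-closed walks, arXiv:2302.10496.

[3] G. J. Clark, J. N. Cooper, A Harary–Sachs theorem for hypergraphs, J. Combin. Theory Ser. B 149 (2021) 1–15.

[4] G. J. Clark, J. N. Cooper, Applications of the Harary–Sachs theorem for hypergraphs, arXiv:2107.10781.

[5] J. Cooper, A. Dutle, Spectra of uniform hypergraphs, Linear Algebra Appl. 436 (2012) 3268–3292.

[6] P. Deligne, Théorie de Hodge II, Publ. Math. IHÉS 40 (1971) 5–57.

[7] M. L. Doğan, E. Tsigaridas, Z. Zafeirakopoulos, Resultant multiplicity via projective degrees and applications to tensor eigenvalues, arXiv:2609.01268.

[8] Y.-Z. Fan, Y.-H. Bao, T. Huang, Eigenvariety of nonnegative symmetric weakly irreducible tensors associated with spectral radius and its application to hypergraphs, Linear Algebra Appl. 564 (2019) 72–94.

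[9] F. Galuppi, F. Gesmundo, E. T. Turatti, L. Venturello, Characteristic polynomials and eigenvalues of tensors, arXiv:2308.10957.

[10] I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky, Discriminants, Resultants, and Multidimensional Determinants, Birkhäuser, 1994.

[11] S. Hu, Z.-H. Huang, C. Ling, L. Qi, On determinants and eigenvalue theory of tensors, J. Symbolic Comput. 50 (2013) 508–531.

[12] A. G. Kouchnirenko, Polyèdres de Newton et nombres de Milnor, Invent. Math. 32 (1976) 1–31.

[13] H. Li, L. Su, S. Fallat, On a relationship between the characteristic and matching polynomials of a uniform hypertree, arXiv:2306.16247.

[14] G. Lin, C. Bu, Spectral moments and characteristic polynomials of vertex expansion hypergraphs of graphs, arXiv:2609.05897.

[15] P. Mondal, How Many Zeroes?, Springer, 2021.

[16] A. Morozov, Sh. Shakirov, Analogue of the identity Log Det = Trace Log for resultants, J. Geom. Phys. 61 (2011) 708–726.

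[17] L. Qi, Eigenvalues of a real supersymmetric tensor, J. Symbolic Comput. 40 (2005) 1302–1324.

[18] J.-Y. Shao, L. Qi, S. Hu, Some new trace formulas of tensors with applications in spectral hypergraph theory, Linear Multilinear Algebra 63 (2015) 971–992.

[19] C. Voisin, Hodge Theory and Complex Algebraic Geometry II, Cambridge University Press, 2003.

[20] Y.-N. Zheng, On two conjectures in spectral hypergraph theory, arXiv:2601.04514.
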